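\documentclass[twocolumn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GHZ}{\mathrm{GHZ}}

\begin{document}
\title{Distilling a locally maximally entangled state from an arbitrary pure state of many parties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that one local filter per party is the optimal way to distill a pure state with maximally mixed one-party marginals from any pure state of the same system. This holds for any number of parties and any finite local dimensions, even against separable operations. Within the SLOCC class of such a state, we identify exactly which other targets share this property. For targets with maximally mixed marginals and inputs in their classes, the optimal probability is multiplicative, and no pure catalyst raises it. For the $n$-qubit GHZ state we obtain the optimum explicitly for all inputs, with collective and catalytic operations allowed. Finally, we show that branching does help when the three-qubit GHZ state is only to be approximated, contrary to an earlier numerical finding.
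\end{abstract}

\vskip0.2in \noindent PACS numbers: 03.67.-a, 03.67.Bg, 03.67.Mn \vskip0.2in

The conversion of one entangled state into another by local operations and classical communication (LOCC) is a basic task of quantum information theory. Its optimal success probability compares the two states as resources. It also fixes the cost of turning an imperfect source into the states that applications need. These are often \emph{locally maximally entangled}, or \emph{critical}, meaning that every one-party marginal is maximally mixed. Examples are Greenberger-Horne-Zeilinger (GHZ) states, connected graph states, half-filled Dicke states and many-spin singlets. Critical states are also the normal forms under stochastic LOCC (SLOCC) \cite{normal}.

The optimal probability is known in several cases. For two parties, Procrustean filtering \cite{procus} is the best way to reach the maximally entangled state \cite{lo}. For three qubits, Cen and Wang \cite{cen} constructed explicit filters that produce the GHZ state. Ac\'{\i}n et al.\ \cite{acin} found the best filter and supported its optimality among all protocols by a partly numerical argument. Verstraete, Dehaene and De Moor \cite{lorentz} gave an analytic proof, based on the diagonal symmetries of the GHZ state, and remarked that it applies to higher-dimensional GHZ states. For general targets, Gour and Wallach \cite{gour} expressed the optimum under separable operations as an optimization over the local symmetries, with a separability constraint. They evaluated it when all symmetries of the target are unitary, which forces the group to be finite. Generic states, which have no symmetries, are settled in Ref.\ \cite{generic}. These results do not cover general critical states with continuous symmetries, such as linear cluster states, Dicke states and singlets. They also leave out joint operations and catalysts, which are known to improve other conversions \cite{catalysis,chen,neven}. In this paper we treat every critical target, and we allow both of these resources.

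We consider $n$ parties $R=1,\dots ,n$ with finite-dimensional spaces. An operator with subscript $R$ acts on party $R$. The input $\psi$ and the target $\phi$ are unit vectors in the same space, and $\phi$ has marginals of full rank. A \emph{filter} is a product operator $T=\bigotimes_R T_R$ with
\begin{equation}
T\psi =\sqrt{p}\,\phi ,\qquad \|T_R\|\leq 1 .
\end{equation}
Each party implements $T_R$ as one outcome of a measurement, and all succeed with probability $p$. Let $p(\psi ,\phi )$ be the largest such $p$, which exists by compactness. A \emph{protocol} is a countable family of product operators $K_k$ with
\begin{equation}
K_k\psi =\lambda _k\phi ,\qquad \sum_kK_k^{\dagger }K_k\leq I .  \label{protocol}
\end{equation}
Let $P(\psi ,\phi )$ be the supremum of $\sum_k|\lambda _k|^2$. The successful Kraus operators of any LOCC procedure or separable operation satisfy (\ref{protocol}), once local ancillas are measured out. The optimal LOCC and separable probabilities therefore lie between $p$ and $P$. A product operator that maps some vector to a nonzero multiple of $\phi$ is invertible, since $\phi$ has full-rank marginals. Hence $p=P=0$ unless $\psi$ is in the SLOCC class of $\phi$, that is, related to it by an invertible product operator.

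We first record an identity for symmetries. A \emph{symmetry} of $\phi$ is a product operator $S$ with $S\phi =\phi$. The symmetries form a group, the \emph{stabilizer}. Put
\[
X=\sum_RX_R,\qquad X_R=\log S_R^{\dagger }S_R ,
\]
and define $Y$ likewise from $Y_R=\log S_RS_R^{\dagger }$. The polar decomposition $S=Ue^{X/2}$ gives $Y=UXU^{\dagger }$ and $S^{\dagger }YS=Xe^X$. Since $S\phi =\phi$,
\begin{equation}
\langle \phi |Y-X|\phi \rangle =\langle \phi |X(e^X-I)|\phi \rangle .  \label{key}
\end{equation}
The right side is non-negative, and it vanishes only if $X\phi =0$.

Call the stabilizer \emph{self-adjoint} if it contains $S^{\dagger }$ together with each $S$. Since $S^{\dagger }\phi =e^X\phi$, this means that
\begin{equation}
X\phi =0\quad \text{for every symmetry }S .  \label{selfadj}
\end{equation}
If $\phi$ is critical, the left side of (\ref{key}) vanishes, because $\tr X_R=\tr Y_R$. So critical states have self-adjoint stabilizers, a known consequence of the Kempf-Ness theorem \cite{kempf,gour}.

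\medskip
\textbf{Theorem 1:} (a) If the stabilizer of $\phi$ is self-adjoint, and in particular if $\phi$ is critical, then
\begin{equation}
P(\psi ,\phi )=p(\psi ,\phi )\quad \text{for every }\psi .
\end{equation}
(b) Suppose that the stabilizer of $\phi$ is not self-adjoint, but that of some state in its SLOCC class is. Then for some input $\psi$ an LOCC procedure succeeds with probability greater than $p(\psi ,\phi )$.

\medskip
\textbf{Proof:} A \emph{certificate} for a filter $T$ is a list of density operators $\rho _R$ such that $T_RT_R^{\dagger }\rho _R=\rho _R$ and, for all local operators $Z_R$,
\begin{equation}
\sum_RZ_R\phi =0\ \Longrightarrow \ \sum_R\tr \rho _RZ_R=0 .  \label{cert}
\end{equation}
Condition (\ref{cert}) says that $\sum_RZ_R\phi \mapsto \sum_R\tr \rho _RZ_R$ is a well-defined linear functional. It is thus equivalent to the existence of a vector $\chi$ with
\begin{equation}
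\tr \rho _RZ_R=\langle \chi |Z_R|\phi \rangle \quad \text{for all }R,\ Z_R .  \label{chi}
\end{equation}

Let $T$ be a filter with probability $p>0$ that has a certificate. We bound an arbitrary protocol by running it on a different input, a device also used in Ref.\ \cite{cui}. Our test input is the product state
\[
\sigma =T^{\dagger }\rho T,\qquad \rho =\bigotimes_R\rho _R .
\]
It satisfies $\tr \sigma =1$ and $T\sigma T^{\dagger }=\rho$. If $\lambda _k\neq 0$, then $S=(\sqrt{p}/\lambda _k)K_kT^{-1}$ is a symmetry of $\phi$, and
\begin{equation}
\tr K_k\sigma K_k^{\dagger }=\frac{|\lambda _k|^2}p\tr \rho S^{\dagger }S .  \label{test}
\end{equation}
Jensen's inequality, together with (\ref{chi}) and (\ref{selfadj}), gives
\begin{equation}
\tr \rho \,e^X\geq e^{\tr \rho X}=e^{\langle \chi |X|\phi \rangle }=1 .  \label{jensen}
\end{equation}
Summing (\ref{test}) over $k$ yields $\sum_k|\lambda _k|^2\leq p$. So a filter with a certificate is optimal among all protocols, and part (a) reduces to the following statement.

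\medskip
\textbf{Lemma 1:} Let the stabilizer of $\phi$ be self-adjoint. Then every filter that attains $p(\psi ,\phi )>0$ has a certificate.

\medskip
\textbf{Proof:} Each $\|T_R\|$ equals one, for otherwise rescaling would increase $p$. Let $E_R\neq 0$ be the kernel of $I-T_RT_R^{\dagger }$. If $Z=\sum_RZ_R$ annihilates $\phi$, then $e^{tZ}$ is a symmetry for all real $t$. So is $e^{tZ^{\dagger }}$, and hence $Z^{\dagger }\phi =0$. It is therefore enough to obtain (\ref{cert}) on the real space $L$ of Hermitian lists $(Z_R)$ with $Z\phi =0$.

The lists of density operators $(\rho _R)$ supported on the $E_R$ form a compact convex set. Suppose that it misses $L^{\perp }$. By separation, some $(Z_R)\in L$ has $\sum_R\tr \rho _RZ_R<0$ on the whole set. Thus the largest eigenvalues of the compressions of $Z_R$ to $E_R$ have a negative sum. By adding to the $Z_R$ multiples of the identity that sum to zero, we make every compression negative definite.

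For small $t>0$ consider
\[
e^{-tZ_R}-T_RT_R^{\dagger }=I-T_RT_R^{\dagger }-tZ_R+O(t^2).
\]
For some $c>0$, its block on $E_R$ is at least $ct$ and its block on $E_R^{\perp }$ is at least $c$. Its off-diagonal blocks are $O(t)$. It is therefore positive definite, which means that $\|e^{tZ_R/2}T_R\|<1$. But $e^{tZ/2}T\psi =\sqrt{p}\,\phi$, so rescaling gives a better filter. This contradiction proves Lemma 1, and with it part (a).

\medskip
For part (b), let $\phi _0$ be a state in the class of $\phi$ with a self-adjoint stabilizer. Let $\mathcal{U}$ be the compact group of lists of unitaries $(U_R)$ whose product fixes $\phi _0$. Call a list $H=(H_R)$ of positive definite operators \emph{admissible} if each $H_R$ commutes with all these $U_R$, and there is a product operator $M$ with
\begin{equation}
M\phi _0=\phi ,\qquad M_R^{\dagger }M_R\leq H_R .  \label{adm}
\end{equation}
Write $\xi _H=\bigotimes_RH_R^{1/2}\phi _0$. Setting $T_R=M_RH_R^{-1/2}$ shows that such an $M$ exists exactly when
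\begin{equation}
p(\xi _H/\|\xi _H\|,\phi )\geq \|\xi _H\|^{-2}.  \label{adm2}
\end{equation}

Large multiples of the identity are admissible. Choose an admissible $H$, with its $M$, that minimizes $\prod_R\tr H_R$. To see that the minimum exists, rescale the factors of a minimizing sequence so that their traces are equal. Then all $H_R$ and $M_R$ are bounded. Any limit satisfies (\ref{adm}), so $M$ is invertible and $H_R>0$.

Suppose that $M_R^{\dagger }M_R=H_R$ for all $R$. Then $\phi$ and $\xi _H$ differ by local unitaries. A symmetry of $\phi _0$ has factors $U_Re^{X_R/2}$, and by (\ref{selfadj}) both $(U_R)$ and $(e^{itX_R})$ lie in $\mathcal{U}$. Hence these factors commute with $H_R$, and $\xi _H$ has the same stabilizer as $\phi _0$. The stabilizer of $\phi$ would then be self-adjoint, contrary to the hypothesis.

So we may assume $M_1^{\dagger }M_1\neq H_1$. Let $H_1^{\prime }$ be the Haar average of $U_1^{\dagger }M_1^{\dagger }M_1U_1$ over $\mathcal{U}$. By Carath\'{e}odory's theorem it is a finite average, over elements $(U_R^{(k)})$ with weights $w_k$. It commutes with all $U_1$, and $\tr H_1^{\prime }<\tr H_1$. By minimality, (\ref{adm2}) fails for $H^{\prime }=(H_1^{\prime },H_2,\dots ,H_n)$.

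Now take the input $\psi =\xi _{H^{\prime }}/\|\xi _{H^{\prime }}\|$. Party 1 performs the measurement with Kraus operators
\[
\sqrt{w_k}\,M_1U_1^{(k)}(H_1^{\prime })^{-1/2}
\]
and announces $k$. Each other party applies the contraction $M_RH_R^{-1/2}U_R^{(k)}$. Branch $k$ produces $\sqrt{w_k}\,\phi /\|\xi _{H^{\prime }}\|$, so the total probability is $\|\xi _{H^{\prime }}\|^{-2}>p(\psi ,\phi )$. Theorem 1 is proved.

\medskip
We next let the parties act jointly on several inputs. We also let them borrow a catalyst, which must be returned intact whenever they succeed \cite{catalysis}. For critical targets neither resource helps.

\medskip
\textbf{Theorem 2:} Let $\phi _1,\dots ,\phi _m$ be critical states of the same $n$ parties, and let $\psi _i$ be in the SLOCC class of $\phi _i$. For every finite-dimensional pure state $\eta$ of these parties,
\begin{equation}
P\Big(\bigotimes_i\psi _i\otimes \eta ,\bigotimes_i\phi _i\otimes \eta \Big)=\prod_ip(\psi _i,\phi _i).  \label{mult}
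\end{equation}

\textbf{Proof:} Separate filtering attains the right side, which we call $q$. Put $\Psi =\bigotimes_i\psi _i$ and $\Phi =\bigotimes_i\phi _i$. Note that $\Phi$ is critical. For each $i$ take an optimal filter, its certificate and its vector $\chi$, and form the tensor products over $i$. Equation (\ref{chi}) then holds for $\Phi$ whenever $Z_R$ is a tensor product over $i$, and by linearity for every $Z_R$. So the product filter has a certificate, and $P(\Psi ,\Phi )=q$. In the same way $P(\Psi ^{\otimes l},\Phi ^{\otimes l})=q^l$ for all $l$.

We may assume that $\eta$ has full-rank marginals, since compressing the $K_k$ to the local supports preserves (\ref{protocol}). Suppose that a protocol with catalyst $\eta$ succeeds with probability $q^{\prime }$. Using it on $l$ copies in turn converts $\Psi ^{\otimes l}\otimes \eta$ into $\Phi ^{\otimes l}\otimes \eta$ with probability $(q^{\prime })^l$. The next lemma gives $(q^{\prime })^l\leq Cq^l$ for all $l$, and hence $q^{\prime }\leq q$.

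\medskip
\textbf{Lemma 2:} There is a constant $C$, depending only on $\eta$, such that
\[
P(\psi \otimes \eta ,\phi \otimes \eta )\leq C\,p(\psi ,\phi )
\]
for every critical $\phi$, of any dimensions, and every $\psi$ in its SLOCC class.

\medskip
\textbf{Proof:} The stabilizer of $\phi \otimes \eta$ need not be self-adjoint; this happens, for instance, when $\eta$ is the W state. We restore (\ref{selfadj}) in a limit by moving $\eta$ along the gradient flow of the Kempf-Ness function. This flow and its contracting property are standard in invariant theory \cite{flow}, and we derive what we need.

Let $e_R$ be the local dimensions of $\eta$. Define $g(t)=\bigotimes_Rg_R(t)$, acting on the catalyst, by
\begin{equation}
\dot{g}_R=-e_R\,\mu _R\,g_R,\qquad g_R(0)=I ,
\end{equation}
where $\mu _R(t)$ is the marginal of $\eta _t=g\eta /\|g\eta \|$. Since $\|\mu _R\|\leq 1$, both $g_R$ and $g_R^{-1}$ grow at most exponentially. The solution thus exists for all $t\geq 0$.

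Let $\mathcal{A}_R$ be the linear space of those $e_R\times e_R$ matrices $B$ for which $g_RBg_R^{-1}$ is bounded for $t\geq 0$. All norms on this finite-dimensional space are equivalent. So there is a constant $C_R$, depending only on $\eta$, with
\begin{equation}
\sup_{t\geq 0}\|g_RBg_R^{-1}\|_2\leq C_R\|B\|_2,\quad B\in \mathcal{A}_R ,  \label{norms}
\end{equation}
where $\|\cdot \|_2$ is the Hilbert-Schmidt norm.

Let $S$ be a symmetry of $\phi \otimes \eta$. The operators $S_R(t)=g_RS_Rg_R^{-1}$ form a symmetry $S(t)$ of $\Xi _t=\phi \otimes \eta _t$. Define $X(t)$ and $Y(t)$ from it as before. Let $N_R$ and $\omega _R$ be the local dimensions and marginals of $\Xi _t$. Because $\phi$ is critical, $N_R\omega _R=I\otimes e_R\mu _R$. Suppressing $t$, we have
\begin{align*}
\dot{S}_R &=N_R(S_R\omega _R-\omega _RS_R), \\
\tfrac d{dt}e^{X_R} &=N_R(\omega _Re^{X_R}+e^{X_R}\omega _R-2S_R^{\dagger }\omega _RS_R).
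\end{align*}
Using $S_RX_Re^{-X_R}S_R^{\dagger }=Y_R$, we find
\begin{align*}
\tfrac d{dt}\tr X_R^2 &=2\tr \big(X_Re^{-X_R}\tfrac d{dt}e^{X_R}\big) \\
&=4N_R\tr \omega _R(X_R-Y_R).
\end{align*}
Identity (\ref{key}), applied to $\Xi _t$, now gives
\begin{equation}
\frac d{dt}\sum_R\frac{\tr X_R^2}{N_R}=-4\langle \Xi _t|X(e^X-I)|\Xi _t\rangle .  \label{decay}
\end{equation}
The sum on the left is non-negative and non-increasing. Hence all $X_R(t)$ and $S_R(t)$ are bounded, and the right side tends to zero along some sequence $t_j$. On a bounded interval, $x(e^x-1)$ is at least a positive multiple of $x^2$. Therefore $X(t_j)\Xi _{t_j}\rightarrow 0$.

Take an optimal filter $T$ from $\psi$ to $\phi$, with $p$, $\rho$, $\chi$ and $\sigma$ as in Theorem 1, and put $\mu =\bigotimes_R\mu _R$. Since $X(t)$ is a sum of one-party operators, (\ref{chi}) gives
\[
\tr (\rho \otimes \mu )X(t)=\langle \chi \otimes \eta _t|X(t)|\Xi _t\rangle ,
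\]
which tends to zero along $t_j$. Jensen's inequality and $\mu \leq I$ then give $\sup_t\tr (\rho \otimes I)e^{X(t)}\geq 1$, that is,
\begin{equation}
\sup_{t\geq 0}\prod_R\|g_R\,S_R\rho _R^{1/2}\,g_R^{-1}\|_2^2\geq 1 .  \label{limit}
\end{equation}
Here and below $S_R$ is again the original operator, at $t=0$.

Write $S_R\rho _R^{1/2}=\sum_{a,b}|a\rangle \langle b|\otimes B_{ab}$, with $B_{ab}$ acting on the catalyst. Since $S_R(t)$ is bounded, each $B_{ab}$ lies in $\mathcal{A}_R$. Squared Hilbert-Schmidt norms add over blocks, so (\ref{norms}) and (\ref{limit}) give
\begin{equation}
\tr (\rho \otimes I)S^{\dagger }S\geq \prod_RC_R^{-2}  \label{weak}
\end{equation}
for every symmetry $S$ of $\phi \otimes \eta$. Finally, repeat (\ref{test}) with the test operator $\sigma \otimes I$, whose trace is $\prod_Re_R$, and use (\ref{weak}) in place of (\ref{jensen}). The result is $\sum_k|\lambda _k|^2\leq p\prod_Re_RC_R^2$. This proves Lemma 2 and Theorem 2.

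\medskip
We now evaluate the optimum for the target $\GHZ =(|0\cdots 0\rangle +|1\cdots 1\rangle )/\sqrt{2}$ of $n\geq 3$ qubits. A state in its class can be written as
\begin{equation}
\psi =\alpha _0\bigotimes_Ra_0^R+\alpha _1\bigotimes_Ra_1^R,\qquad \alpha _0,\alpha _1>0 ,
\end{equation}
with unit vectors obeying $\langle a_0^R|a_1^R\rangle =c_Re^{i\theta _R}$ and $0\leq c_R<1$. If all $c_R$ vanish, one Procrustean filter attains the bipartite bound $2\min (\alpha _0^2,\alpha _1^2)$. Otherwise, for $u>0$ define
\begin{gather}
r_R=\frac{c_R(u-1)+\sqrt{c_R^2(u-1)^2+4u}}{2u},  \notag \\
x_R=1-c_Rr_R,\qquad y_R=1-c_R/r_R .
\end{gather}
The number $r_R$ solves
\begin{equation}
u=\frac{1-c_Rr_R}{r_R(r_R-c_R)}=\frac{x_R}{r_R^2y_R}.  \label{ratio}
\end{equation}
For $c_R>0$ it decreases strictly from $1/c_R$ to $c_R$ as $u$ grows, so $x_R/y_R$ increases strictly from $0$ to $\infty$. There is thus exactly one $u$ with $\alpha _0^2\prod_Rx_R=\alpha _1^2\prod_Ry_R$. For this $u$ we claim that
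\begin{equation}
P(\psi ,\GHZ )=p(\psi ,\GHZ )=2\alpha _0^2\prod_Rx_R .  \label{ghz}
\end{equation}

Let $A_R$ be the matrix with columns $a_0^R,a_1^R$, and put
\[
D_R=\operatorname{diag}(x_R,y_R),\qquad T_R=D_R^{1/2}A_R^{-1}.
\]
Then $T\psi =\sqrt{p}\,\GHZ$, with $p$ the right side of (\ref{ghz}). The matrix
\[
A_R^{\dagger }A_R-D_R=c_R
\begin{pmatrix}
r_R & e^{i\theta _R} \\
e^{-i\theta _R} & 1/r_R
\end{pmatrix}
\]
is positive semidefinite, so $\|T_R\|\leq 1$. It annihilates $z_R=(1,-r_Re^{-i\theta _R})^{\intercal }$, so $T_RT_R^{\dagger }$ fixes $D_R^{1/2}z_R$. Let $\rho _R$ be the projector onto this vector. By (\ref{ratio}), every $\rho _R$ has the same diagonal $(u,1)/(1+u)$. For $n\geq 3$, the equation $\sum_RZ_R\,\GHZ =0$ forces the $Z_R$ to be diagonal, with $\sum_R\langle j|Z_R|j\rangle =0$ for $j=0,1$. Hence (\ref{cert}) holds, which proves (\ref{ghz}). For $n=3$ this is the single-copy optimum of Refs.\ \cite{acin,lorentz}. By Theorem 2 it remains optimal with any pure catalyst, and it multiplies under joint operations.

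Inputs outside the GHZ class, such as the W-class states, still have to be considered. On their own they cannot be distilled \cite{wclass,cen}. This needs a new argument in our setting, because a catalyst can enable a conversion whose probability is otherwise zero \cite{chen}.

\medskip
\textbf{Theorem 3:} If every target $\phi _i$ is the GHZ state of $n\geq 3$ qubits, then (\ref{mult}) holds for arbitrary $n$-qubit pure states $\psi _i$.

\medskip
\textbf{Proof:} We must show that the left side vanishes unless every $\psi _i$ is in the GHZ class. We use the centroid of a tensor \cite{centroid}. For a state $\xi$ with full-rank marginals, let $\mathcal{C}(\xi )$ be the set of operators $Z_1$ such that, for each $R$, some $Z_R$ satisfies $Z_R\xi =Z_1\xi$. A one-party operator that annihilates $\xi$ is zero, so $Z_R$ is unique. The relations $Z_1Z_1^{\prime }\xi =Z_R^{\prime }Z_R\xi$ for $R\neq 1$ and
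\[
Z_1Z_1^{\prime }\xi =Z_3^{\prime }Z_2\xi =Z_1^{\prime }Z_1\xi
\]
show that $\mathcal{C}(\xi )$ is a commutative algebra. An invertible product operator acting on $\xi$ conjugates this algebra. Moreover, $\mathcal{C}(\xi )\xi$ is the intersection over $R$ of the spaces $\{Z_R\xi \}$, and each of these spaces is multiplicative under tensor products. So $\mathcal{C}(\xi \otimes \xi ^{\prime })=\mathcal{C}(\xi )\otimes \mathcal{C}(\xi ^{\prime })$. The number $\nu (\xi )\geq 1$ of unital homomorphisms from $\mathcal{C}(\xi )$ to $\mathbb{C}$ is therefore a multiplicative SLOCC invariant.

For qubits $\dim \mathcal{C}\leq 2$, so $\nu \leq 2$, with equality for the GHZ state. Conversely, if $\nu (\psi )=2$, then $\mathcal{C}(\psi )$ contains an idempotent $\Pi _1\neq 0,I$. Its partners $\Pi _R$ are also idempotents other than $0$ and $I$, so they have rank one. Then
\[
\psi =\bigotimes_R\Pi _R\,\psi +\bigotimes_R(I-\Pi _R)\,\psi
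\]
has two nonzero product terms and lies in the GHZ class.

If the left side of (\ref{mult}) is positive, then input and target are related by an invertible product operator. So all $\psi _i$ have full-rank marginals, and $\nu (\eta )\prod_i\nu (\psi _i)=2^m\nu (\eta )$. Every $\nu (\psi _i)$ thus equals two, which proves Theorem 3.

\medskip
The demand for an exact output is essential in Theorem 1. One may instead keep all outcomes and maximize the average fidelity with the GHZ state. On the basis of a numerical search, Ref.\ \cite{acin} reported that for three qubits a single branch, made of local unitaries, is optimal for this task too; see also Ref.\ \cite{gunn}. This fails near the W state. Put $W=|100\rangle +|010\rangle +|001\rangle$.

\medskip
\textbf{Theorem 4:} For small $\epsilon >0$, let the input be proportional to
\begin{equation}
\xi =W+\epsilon |000\rangle -\frac{\epsilon ^2}{15}|111\rangle .
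\end{equation}
A two-outcome measurement on one qubit, followed by local unitaries, gives an average GHZ fidelity that exceeds the best value under local unitaries by $\epsilon ^2/120+O(\epsilon ^3)$.

\medskip
\textbf{Proof:} Let $f(\zeta )$ be the maximum of $|\langle \GHZ |U|\zeta \rangle |$ over local unitaries. It is the maximum of $(|A|+|B|)/\sqrt{2}$ over orthonormal local bases $\{v_R,v_R^{\perp }\}$, where
\[
A=\langle v_1v_2v_3|\zeta \rangle ,\qquad B=\langle v_1^{\perp }v_2^{\perp }v_3^{\perp }|\zeta \rangle .
\]
For $\zeta =W$, in terms of the Bloch vectors $\vec{n}_R$ of the $v_R$,
\[
|A|^2+|B|^2=\frac 34+\frac 14\sum_{R<R^{\prime }}\vec{n}_R\cdot \Gamma \vec{n}_{R^{\prime }}\leq \frac 94 ,
\]
where $\Gamma =\operatorname{diag}(2,2,-1)$. Equality holds exactly when the three Bloch vectors coincide and lie on the equator, and then $|A|=|B|$. So $f(W)=3/2$, and the maximizing bases form a circle.

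Now let
\[
\zeta =W+a|000\rangle -b|100\rangle +\delta |111\rangle +O(\epsilon ^3),
\]
with real $a=O(\epsilon )$ and $b,\delta =O(\epsilon ^2)$. By compactness, its maximizing bases approach that circle as $\epsilon \rightarrow 0$. Near the circle write
\[
v_R=\cos (\tfrac \pi 4-t_R)|0\rangle +e^{i(\theta +\gamma _R)}\sin (\tfrac \pi 4-t_R)|1\rangle ,
\]
with $\sum_R\gamma _R=0$. Put $\tau =\sum_Rt_R$ and $h=\epsilon +|t|+|\gamma |$. Uniformly in $\theta$, the imaginary part of $2\sqrt{2}e^{i\theta }A$ is $a\sin \theta +O(h^2)$. Its real part is $3+\tau +a\cos \theta +Q+O(h^3)$, where
\[
Q=-b-|t|^2-\frac{\tau ^2+|\gamma |^2}2+a\tau \cos \theta +\delta \cos 2\theta .
\]
Up to a phase, $B$ follows from $A$ by reversing the signs of $t$ and $a$. Therefore
\[
\sqrt{2}(|A|+|B|)=3+Q+\frac{a^2\sin ^2\theta }6+O(h^3).
\]
Comparison with $t=\gamma =0$ shows that a maximizer has $h=O(\epsilon )$. The quadratic part is largest at $\gamma =0$ and $t_R=a\cos \theta /5$, and its value there is linear in $\cos ^2\theta$. Hence, up to $O(\epsilon ^3)$,
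\begin{equation}
2f(\zeta )=3-b+\max \Big\{\frac{3a^2}{10}+\delta ,\ \frac{a^2}6-\delta \Big\}.  \label{kink}
\end{equation}

For $\xi$ the two entries are equal, and $2f(\xi )=3+7\epsilon ^2/30+O(\epsilon ^3)$. Let party 1 measure with the Kraus operators $M_{\pm }/\sqrt{2}$, where
\[
M_{\pm }=
\begin{pmatrix}
1 & \pm \epsilon /4 \\
0 & \sqrt{1-\epsilon ^2/16}
\end{pmatrix}.
\]
The vectors $M_{\pm }\xi$ have $a=\epsilon \pm \epsilon /4$, $b=\epsilon ^2/32$ and $\delta =-\epsilon ^2/15$. By (\ref{kink}), up to $O(\epsilon ^3)$,
\begin{align*}
2f(M_{+}\xi ) &=3+\big(\tfrac 7{16}-\tfrac 1{15}\big)\epsilon ^2, \\
2f(M_{-}\xi ) &=3+\big(\tfrac 1{16}+\tfrac 1{15}\big)\epsilon ^2 .
\end{align*}
Since $\|\xi \|^2=3+O(\epsilon ^2)$, the gain in average fidelity is
\[
\frac{f(M_{+}\xi )^2+f(M_{-}\xi )^2-2f(\xi )^2}{2\|\xi \|^2}=\frac{\epsilon ^2}{120}+O(\epsilon ^3).
\]
This proves Theorem 4.

\medskip
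To summarize, one filter per party distills any critical state optimally. Within its SLOCC class, the targets with this property are exactly those with a self-adjoint stabilizer. For critical targets and inputs in their classes, the optimal probability is multiplicative and is not raised by a pure catalyst. For the $n$-qubit GHZ state this holds for all inputs, and the nonzero values are given by (\ref{ghz}). Multiplicativity concerns the event that all conversions succeed, so it does not limit asymptotic rates below one. We have not treated mixed catalysts or inputs of larger local dimension than the target. Nor have we treated targets whose class contains no state with a self-adjoint stabilizer, such as the W state.

\end{document}
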